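\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}\newcommand{\HH}{\mathbf H}\newcommand{\F}{\mathbf F}
\newcommand{\TT}{\mathcal T}\newcommand{\db}{\bar\partial}
\newcommand{\pr}{\operatorname{pr}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}. }

\begin{document}

\title[Topological obstructions to meromorphic integrability]{Topological obstructions to meromorphic integrability on compact complex Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are topological obstructions to the existence of meromorphic integrable systems on compact holomorphic symplectic manifolds, which answers a question asked by Markushevich in 1986. Obstructions occur in every complex dimension $2n\geqslant4$, and they occur for a projective manifold. They hold for all complex structures and all holomorphic symplectic forms on a given homotopy type, with no assumption on the singularities or the indeterminacy of the first integrals. They are derived from a Liouville theorem for meromorphic integrable systems, commutative or not, on compact complex manifolds with a Poisson structure of constant rank.
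\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The action-angle theorem describes an integrable system near a regular compact invariant manifold. It leaves aside the question of which manifolds carry an integrable system at all. In this paper we find topological obstructions to the existence of such systems in the complex analytic category.

\smallskip

Let $X$ be a compact connected complex manifold and let $\Pi$ be a holomorphic Poisson structure on $X$ which is \emph{regular}, that is, of constant rank. We use the notion of integrability of Laurent-Gengoux, Miranda and Vanhaecke \cite[Section 4]{LMV}, with meromorphic functions in place of smooth ones. Thus a \emph{meromorphic integrable system of rank $r$} is a tuple $\F=(f_1,\dots,f_s)$ of meromorphic functions on $X$ such that
\begin{enumerate}
\item $r+s=\dim X$ and $df_1\wedge\dots\wedge df_s\not\equiv0$;
\item $\{f_i,f_j\}=0$ for $i\leqslant r$ and all $j$;
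\item the Hamiltonian vector fields of $f_1,\dots,f_r$ are independent at some point.
\end{enumerate}
It is a \emph{Liouville system} if $2r$ is the rank of $\Pi$. When $\Pi$ is the inverse of a holomorphic symplectic form $\omega$ and $\dim X=2n$, a Liouville system is a set of $n$ independent meromorphic functions in involution. The closures of the components of the level sets of $\F$ are its \emph{invariant varieties}. They may all pass through the points where $\F$ is indeterminate, so they need not be tori. On an abelian surface, for instance, every pencil of curves defines a Liouville system.

Every smooth symplectic manifold carries a smooth Liouville system, and the existence problem in more rigid classes of functions goes back to Fomenko \cite{Fo}. Markushevich \cite{Ma} studied it for compact holomorphic symplectic manifolds. For K3 surfaces, Beauville's manifolds and tori he found obstructions of an analytic nature, which depend on the complex structure. He left open whether there are any topological obstructions. To our knowledge this question has not been answered since. We answer it as follows.

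\begin{thm}\label{thm:solv}
\begin{enumerate}
\item For every $n\geqslant2$ there is a compact holomorphic symplectic manifold $X_n$ of dimension $2n$ such that no compact holomorphic symplectic manifold homotopy equivalent to $X_n$ carries a meromorphic integrable system, of any rank.
\item There is a compact holomorphic symplectic manifold $X_*$ of dimension $8$ such that no regular holomorphic Poisson structure, on any compact complex manifold with fundamental group $\pi_1(X_*)$, admits a meromorphic integrable system.
\end{enumerate}
\end{thm}

The bound on $n$ is optimal. A compact holomorphic symplectic surface is a torus, a K3 surface or a primary Kodaira surface, and each of these is diffeomorphic to one with a non-constant meromorphic function.

The manifolds of theorem \ref{thm:solv} are not K\"ahler, and one might attribute the obstruction to a shortage of meromorphic functions. The next theorem shows that this is not its only source.

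\begin{thm}\label{thm:proj}
There is a smooth projective variety $X_0$, with a holomorphic symplectic form, such that no compact holomorphic symplectic manifold homotopy equivalent to $X_0$, K\"ahler or not, carries a meromorphic Liouville system.
\end{thm}

In particular, no deformation of $X_0$ has a meromorphic Lagrangian fibration over a projective base, whatever the type of its fibers. Both theorems rest on the following substitute for the Liouville theorem.

\begin{thm}\label{thm:liouville}
Let $(X,\Pi)$ be a compact connected regular holomorphic Poisson manifold with a meromorphic integrable system of rank $r$.
\begin{enumerate}
\item A general invariant variety is bimeromorphic to a compact K\"ahler manifold whose Albanese map is generically finite onto its image.
\item A very general fiber of the algebraic reduction of $X$ is bimeromorphic to a complex torus of dimension at most $r$.
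\item The group $\pi_1(X)$ has a normal abelian subgroup $N$, generated by $2r$ elements, with the following property: if $\pi_1(X)/N$ is virtually torsion-free, then it is virtually the fundamental group of a projective manifold.
\end{enumerate}
\end{thm}

The proofs have four parts.

\smallskip
(a) The differentials of the angle coordinates extend holomorphically to a resolution of a general invariant variety, including over the indeterminacy locus (proposition \ref{prp:forms}).

\smallskip
(b) A compact complex manifold with enough closed holomorphic one-forms is bimeromorphic to a K\"ahler manifold (theorem \ref{thm:kahler}). This is what allows us to treat all complex structures at once.

\smallskip
(c) Kawamata's characterization of tori then yields theorem \ref{thm:liouville}. The subgroup $N$ comes from isotropic tori, which contradicts the topology of suitable torus bundles with hyperbolic monodromy.

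\smallskip
(d) For theorem \ref{thm:proj} we use a flat manifold whose holonomy representation has a summand commuting with a quaternion algebra that contains no imaginary quadratic field. Every Lagrangian subvariety is then isotropic for a second two-form, and is locally a product along irrational directions. This cannot happen in a family which is invariant under the holonomy.

\smallskip

Several ideas are borrowed. Theorem \ref{thm:kahler} is a special case of a conjecture of Demailly and P\u aun \cite{DP}. We need it only as a tool and prove it directly, combining Demailly's Morse inequalities \cite{De}, Atiyah's dimension on coverings \cite{At} (see \cite{TCM} for their combination), Gromov's use of projective actions \cite{Gr}, and the use of $L^2$ sections to obtain proper maps \cite{Ko}. The principle that a Lagrangian subvariety is isotropic for the whole Hodge structure generated by $\omega$ is known; see for example \cite{BT}. Algebraic reductions of hyperk\"ahler manifolds are studied in \cite{COP}, and a Liouville--Arnold theorem for proper holomorphic Lagrangian fibrations is given in \cite{CKS}. Symplectic Lie groups without Lagrangian normal subgroups are constructed in \cite{BC}; that is an obstruction to invariant fibrations for a fixed invariant structure.

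We do not settle Fomenko's problem for real analytic integrals on closed real symplectic manifolds. Also, all our examples have infinite fundamental group, and we say nothing about simply connected manifolds.

\smallskip

Section \ref{sec:kahler} is devoted to theorem \ref{thm:kahler}. Theorem \ref{thm:liouville} is proved in Section \ref{sec:liouville}, theorem \ref{thm:solv} in Section \ref{sec:solv} and theorem \ref{thm:proj} in Section \ref{sec:proj}. The appendix contains two lemmas on quaternions. Dimensions are complex unless otherwise stated, and a \emph{fibration} is a surjective holomorphic map with connected fibers.

\section{Manifolds with enough closed one-forms}\label{sec:kahler}

\subsection{The theorem}

\begin{thm}\label{thm:kahler}
Let $Z$ be a compact connected complex manifold of dimension $d$, with closed holomorphic one-forms $\alpha_1,\dots,\alpha_d$ such that $\alpha_1\wedge\dots\wedge\alpha_d\not\equiv0$. Then $Z$ is bimeromorphic to a compact K\"ahler manifold.
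\end{thm}

Closedness is needed, as the Iwasawa manifold shows.

Let $\hat Z\to Z$ be the covering with group $\Gamma=H_1(Z,\Z)/\text{torsion}$, and let $\zeta:\hat Z\to\C^d$ be a primitive of $(\alpha_1,\dots,\alpha_d)$. Then $\zeta(\gamma x)=\zeta(x)+c_\gamma$ for constants $c_\gamma$. Fix a Hermitian metric on $Z$ and lift it to $\hat Z$. For $k>0$, let $L^2_q$ be the Hilbert space of $(0,q)$-forms on $\hat Z$ which are square integrable for the weight $e^{-k|\zeta|^2}$. The operators
\begin{equation}\label{eq:U}
U_\gamma u=\exp\Big(-k\sum_j\zeta_j\bar c_{\gamma,j}-\frac k2|c_\gamma|^2\Big)\,\gamma^*u
\end{equation}
are unitary and commute with $\db$. Moreover $U_\gamma U_{\gamma'}$ equals $U_{\gamma+\gamma'}$ up to a constant of modulus one.

\subsection{A square integrable holomorphic function}

\begin{prop}\label{prp:L2}
For large $k$, the space $L^2_0$ contains a non-zero holomorphic function.
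\end{prop}

\begin{proof}
Let $\Delta_q$ be the $\db$-Laplacian on $L^2_q$, which is essentially self-adjoint because the metric is complete. Let $H_q$ be its spectral subspace for $[0,1]$. Then $\db$ is a bounded map $H_0\to H_1$ which commutes with the $U_\gamma$. We show that it is not injective.

\step1 A dimension function.

Let $\chi$ be multiplication by the characteristic function of a fundamental domain, and put $\chi_\gamma=U_\gamma\chi U_\gamma^{-1}$, so that $\sum\chi_\gamma=1$. If a bounded operator $T$ commutes with the $U_\gamma$, the Hilbert--Schmidt norms satisfy
\begin{equation}\label{eq:trace}
\|T\chi\|_2^2=\sum_\gamma\|\chi_\gamma T\chi\|_2^2=\sum_\gamma\|\chi T\chi_{-\gamma}\|_2^2=\|\chi T\|_2^2 .
\end{equation}
For a closed invariant subspace $H$, with orthogonal projection $P_H$, put $\dim_\Gamma H=\|P_H\chi\|_2^2$. If there is a bounded injective equivariant map $H\to H'$, then $\dim_\Gamma H\leqslant\dim_\Gamma H'$. This follows by applying \eqref{eq:trace} to the partial isometry in its polar decomposition.

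\step2 We have $\dim_\Gamma H_0\geqslant ck^d$ for some $c>0$ and all large $k$.

After adding a constant to $\zeta$, choose an open set inside the fundamental domain which $\zeta$ maps biholomorphically onto a ball $|\zeta|<2\rho$. Let $\phi_0$ be a cut-off function on it, equal to $1$ for $|\zeta|\leqslant\rho$. Let $E$ be the space of functions $\phi_0\,p(\zeta)$, where $p$ is a polynomial of degree at most $k\rho^2/4$. For $p$ homogeneous of degree $m\leqslant k\rho^2/4$, we have with respect to Lebesgue measure
$$
\int_{\rho\leqslant|\zeta|\leqslant2\rho}|p|^2e^{-k|\zeta|^2}\leqslant4^{2m+2d}e^{-3k\rho^2/4}\int_{|\zeta|\leqslant\rho/2}|p|^2e^{-k|\zeta|^2},
$$
and the constant tends to $0$ uniformly in $m$, since $\log16<3$. Homogeneous polynomials of different degrees are orthogonal on balls and shells. Hence, for large $k$, we have $\|\db u\|\leqslant\frac12\|u\|$ on $E$, and therefore on the orthogonal sum $\hat E=\bigoplus U_\gamma E$. It follows that $P_{H_0}$ is injective on $\hat E$. So $\dim_\Gamma H_0\geqslant\dim_\Gamma\hat E=\dim E\geqslant ck^d$.

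\step3 We have $\dim_\Gamma H_1=o(k^d)$.

Near a point $x\in\hat Z$, multiplication by a holomorphic exponential changes the weight into $e^{-k|\zeta-\zeta(x)|^2}$. After a dilation of local coordinates by $\sqrt k$, the operator $k^{-1}\Delta_1$ becomes uniformly elliptic on the unit ball, with coefficients bounded in $C^\infty$ independently of $x$ and $k\geqslant1$. All its powers have norm at most $1$ on $H_1$. Elliptic estimates thus give $|u(x)|^2e^{-k|\zeta(x)|^2}\leqslant Ck^d\|u\|^2$ for $u\in H_1$. For an orthonormal basis $(u_j)$ of $H_1$, the $\Gamma$-invariant function $B=\sum|u_j|^2e^{-k|\zeta|^2}$ therefore satisfies
$$
B\leqslant C_1k^d,\qquad \dim_\Gamma H_1=\int_ZB .
$$
Let $O\subset Z$ be an open neighborhood of the zero set of $\alpha_1\wedge\dots\wedge\alpha_d$. Let $\phi:Z\to[0,1]$ be smooth, equal to $0$ near this set and to $1$ outside $O$. The curvature of the weight is $k\,i\sum\alpha_j\wedge\bar\alpha_j$, and $i\sum\alpha_j\wedge\bar\alpha_j$ is positive definite on the support of $\phi$. The Bochner--Kodaira inequality for Hermitian metrics \cite[\S1.4]{MM} gives, for $u\in H_1$ and large $k$,
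$$
k\|\phi u\|^2\leqslant C_O\big(\|\db(\phi u)\|^2+\|\db^*(\phi u)\|^2+\|\phi u\|^2\big)\leqslant C'_O\|u\|^2 .
$$
Writing $P=P_{H_1}$ and using \eqref{eq:trace}, we get
$$
\int_Z\phi^2B=\|\chi\phi P\|_2^2=\|\phi P\chi\|_2^2\leqslant\|\phi P\|^2\,\|P\chi\|_2^2\leqslant\frac{C'_O}k\dim_\Gamma H_1 .
$$
Since $\int_Z(1-\phi^2)B\leqslant C_1k^d\operatorname{vol}(O)$, it follows that $\dim_\Gamma H_1\leqslant2C_1k^d\operatorname{vol}(O)$ for large $k$. The volume of $O$ can be taken arbitrarily small.

Steps 1 to 3 show that $\db:H_0\to H_1$ has a kernel for large $k$.
\end{proof}

\subsection{Proof of theorem \ref{thm:kahler}}
Let $s\in L^2_0$ be holomorphic and non-zero, and put $s_\gamma=U_\gamma s$. By the mean value inequality, $\sum|s_\gamma|^2$ converges locally uniformly.

\step1 A map with compact fibers.

The $s_\gamma$ generate a coherent ideal sheaf, which descends to $Z$. Replacing $Z$ by a modification, we may assume that locally $s_\gamma=\sigma t_\gamma$, where $\sigma$ is a monomial and the $t_\gamma$ have no common zero. Cauchy's formula on a small torus on which $\sigma\neq0$ shows that $\sum|t_\gamma|^2$ converges locally uniformly. So $\Psi=[s_\gamma]$ is a holomorphic map from $\hat Z$ to the projective space of $\ell^2(\Gamma)$.

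By \eqref{eq:U}, $\Psi(\gamma x)$ is obtained from $\Psi(x)$ by shifting the coordinates by $\gamma$ and multiplying them by constants of modulus one. These unitary operators tend weakly to $0$ as $\gamma\to\infty$. Hence, for $x,y$ in a compact set, $\Psi(\gamma y)=\Psi(x)$ holds for finitely many $\gamma$ only. As $Z$ is compact, the fibers of $\Phi=(\zeta,\Psi)$ are compact. They are permuted by $\Gamma$, and freely so, since $\Gamma$ is torsion-free.

\step2 The quotient space.

Let $x\in\hat Z$. Choose a relatively compact neighborhood $\Omega$ of the fiber of $\Phi$ through $x$, disjoint from its translates, such that one coordinate of $\Psi$, say of index $\gamma_0$, does not vanish on $\bar\Omega$. The functions $\tau_\gamma=s_\gamma/s_{\gamma_0}$ are holomorphic there. By compactness, the $\zeta_j$ and finitely many $\tau_\gamma$ form a map $f:\bar\Omega\to\C^m$ with $f(x)\notin f(\partial\Omega)$. Over a small ball $B_x$ centered at $f(x)$, the map $f$ is proper. Let $W_x\to B_x$ be the finite map in its Stein factorization.

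All the $\tau_\gamma$ are constant on compact connected analytic subsets of $\Omega$. So the points of $W_x$ are the connected components of those fibers of $\Phi$ which lie over $B_x$. The $W_x$ therefore glue to a normal complex space, on which $\Gamma$ acts freely and properly. The quotient $W$ is compact, and the $W_x$ are open subsets of it. The map $Z\to W$ is a modification, because $\zeta$ is a local isomorphism at a general point.

\step3 The space $W$ is K\"ahler.

The function $\varrho=|\zeta|^2+\log\sum_\gamma|\tau_\gamma|^2$ is continuous and plurisubharmonic on $W_x$, and two such functions differ on overlaps by the real part of a holomorphic function. Since $\sum|\tau_\gamma|^2$ is bounded, $\varrho-\epsilon|f|^2$ is plurisubharmonic for some $\epsilon>0$.

After shrinking $B_x$, choose a closed embedding $(f,w):W_x\to B_x\times\C^{m'}$ with $w$ bounded. Let $\phi$ be a cut-off function on $B_x$, equal to $1$ near $f(x)$, and put $\psi_x=\phi(f)^2|w|^2$. This function has compact support in $W_x$. By the Cauchy--Schwarz inequality,
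$$
i\partial\db\psi_x\geqslant\tfrac12\phi(f)^2\,i\partial\db|w|^2-C\,i\partial\db|f|^2 .
$$
Thus, for large $A$, the function $A\varrho+\psi_x$ is plurisubharmonic, and strictly so where $\phi(f)\neq0$. Finitely many of the sets $\phi(f)\neq0$ cover $W$. Summing over them, the functions $A\varrho+\sum\psi_x$ are, for large $A$, continuous strictly plurisubharmonic local potentials on $W$ with pluriharmonic differences. A complex space with such potentials is K\"ahler \cite{Va}. So is a resolution of $W$ obtained by blowing up. \qed

\section{The Liouville theorem for meromorphic integrable systems}\label{sec:liouville}

In this section $(X,\Pi)$ and $\F$ are as in theorem \ref{thm:liouville}. On a dense open subset of $X$, the tangent space to the level set of $\F$ is spanned by the Hamiltonian vector fields of $f_1,\dots,f_r$. There the level sets are therefore isotropic submanifolds of the symplectic leaves.

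\subsection{Closed one-forms on isotropic fibers}

\begin{prop}\label{prp:forms}
Let $\mu:\tilde X\to X$ be a modification, with $\tilde X$ smooth, and let $a:\tilde X\to Y$ be a fibration onto a normal space, on whose general fibers $\F$ is constant. Then a general fiber $Z$ of $a$ has closed holomorphic one-forms which span its cotangent space at some point.
\end{prop}

\begin{proof}
Let $\tilde X^\circ$ be the Zariski open set of points where $\mu$ is a local isomorphism and which lie over a smooth point of $Y$ that is a regular value of $a$. On $\tilde X^\circ$, the symplectic foliation contains the fibers of $a$. These are connected, being Zariski open in connected manifolds. So the foliation is the pull-back of a foliation of the open set $a(\tilde X^\circ)$.

Let $x\in\tilde X^\circ$, let $Z$ be the fiber of $a$ through $x$, and let $P\subset\tilde X$ be the preimage of a small plaque through $a(x)$. The map $\mu|_P$ is tangent to the symplectic foliation on a dense subset. It is then tangent to it everywhere, because $\Pi$ is regular. The leafwise symplectic form thus pulls back to a closed holomorphic two-form $\sigma$ on $P$, which is non-degenerate at $x$ and vanishes on the fibers of $a$.

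For a holomorphic vector field on the plaque, choose local lifts $\xi$ to $P$. The one-form $(\imath_\xi\sigma)|_Z$ does not depend on the lift, so it is holomorphic on all of $Z$. Its differential is $(\mathcal L_\xi\sigma)|_Z$, which is zero because the flow of $\xi$ permutes the fibers. A vector in $T_xZ$ which is annihilated by all these forms is $\sigma$-orthogonal to $T_xP$, hence zero.
\end{proof}

\subsection{The tori}
We prove the first two parts of theorem \ref{thm:liouville}. For (1), resolve the indeterminacy of $\F:X\dashrightarrow(\mathbf P^1)^s$ and take the Stein factorization. The general fibers of the resulting fibration are resolutions of the invariant varieties. Proposition \ref{prp:forms} and theorem \ref{thm:kahler} apply to them, and give (1).

For (2), let $a:\tilde X\to Y$ be an algebraic reduction \cite{Ue}. Here $\mu:\tilde X\to X$ is a smooth modification, $a$ is a fibration onto a projective manifold, and every meromorphic function on $\tilde X$ comes from $Y$. In particular $\F$ is constant on a general fiber $Z$, so that $d=\dim Z\leqslant r$. As before, $Z$ is bimeromorphic to a K\"ahler manifold with a generically finite Albanese map, and its plurigenera are non-zero.

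For a very general $Z$ they are all equal to one, by the following standard argument \cite[\S12]{Ue}. If $a_*(K_{\tilde X}^{\otimes m})$ had generic rank at least two, then its twist by a sufficiently ample line bundle would have two generically independent sections. Their ratio would be a meromorphic function on $\tilde X$ which is not constant on the fibers of $a$.

So $Z$ has Kodaira dimension zero. By a theorem of Kawamata \cite[Theorem 24]{Ka}, the Albanese map of a compact K\"ahler manifold of Kodaira dimension zero is a fibration. In our case it is therefore bimeromorphic, which proves (2).

\subsection{The fundamental group}
Let $N$ be the image of $\pi_1(Z)\simeq\Z^{2d}$ in $\pi_1(\tilde X)=\pi_1(X)$. The next proposition contains part (3) of theorem \ref{thm:liouville}.

\begin{prop}\label{prp:pi1}
The abelian subgroup $N$ is normal in $\pi_1(X)$. Moreover:
\begin{enumerate}
\item If $\pi_1(X)/N$ is virtually torsion-free, there are a finite covering $X'$ of $X$ with $N\subset\pi_1(X')$, and a fibration of a smooth modification of $X'$ onto a projective manifold $Y'$, which induces an isomorphism $\pi_1(X')/N\simeq\pi_1(Y')$. This group is torsion-free, and the general fibers are mapped bimeromorphically onto those of $a$.
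\item If $X$ is aspherical and $\Pi=\omega^{-1}$, then the class $[\omega]\in H^2(\pi_1(X),\C)$ restricts to zero on $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y^\circ\subset Y$ be the set of regular values of $a$. The image of $\pi_1(Z)$ in $\pi_1(a^{-1}Y^\circ)$ is a normal subgroup, with quotient $\pi_1(Y^\circ)$. Since $\pi_1(a^{-1}Y^\circ)\to\pi_1(X)$ is onto, $N$ is normal, and $Q=\pi_1(X)/N$ is a quotient of $\pi_1(Y^\circ)$.

(1) Pass to the covering defined by a torsion-free subgroup of finite index in $Q$. The general fibers of $a$ lift to it. Take the Stein factorization of its map to $Y$ and resolve singularities. This reduces us to a fibration $a$ onto a projective manifold for which $Q$ is torsion-free.

The kernel of $\pi_1(Y^\circ)\to\pi_1(Y)$ is normally generated by the meridians of the divisors contained in $Y\setminus Y^\circ$. Each of these divisors is dominated by a divisor of $\tilde X$. A meridian of the latter is trivial in $\pi_1(\tilde X)$ and projects to a positive power of a meridian of the former. So the meridians have finite order in $Q$, hence are trivial. We obtain a surjection $\pi_1(Y)\to Q$, whose composition with $a_*:Q\to\pi_1(Y)$ is the identity.

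(2) The map $H^2(N,\C)\to H^2(\pi_1(Z),\C)$ is injective, since $\pi_1(Z)\to N$ is a surjection of finitely generated abelian groups. The map $H^2(\pi_1(Z),\C)\to H^2(Z,\C)$ is injective for any connected space. Finally, $\mu^*\omega$ vanishes on $Z$.
\end{proof}

\section{Topological obstructions}\label{sec:solv}

We prove theorem \ref{thm:solv}. Polycyclic groups are virtually torsion-free, and a polycyclic fundamental group of a compact K\"ahler manifold is virtually nilpotent \cite{AN}. So proposition \ref{prp:pi1} has the following consequence, for a regular Poisson manifold $X$ with a meromorphic integrable system:
\begin{equation}\label{eq:nilp}
\text{if $\pi_1(X)$ is polycyclic, then $\pi_1(X)/N$ is virtually nilpotent.}
\end{equation}
We fix $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Note that $A^m-1$ is invertible over $\Q$ for all $m\geqslant1$.

\subsection{Symplectic manifolds of any dimension}
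Let $E=\C/\Z[i]$, and let $\gamma\in\Z[i]^{2n-2}$ act on $E^2\times\C^{2n-2}$ by
$$
(x,z)\mapsto(A^{\operatorname{Re}\gamma_1}x,\;z+\gamma).
$$
The quotient $X_n$ is a compact aspherical manifold, of the type considered by Nakamura \cite{Na}. The symplectic form $dx_1\wedge dx_2+\sum_jdz_{2j-1}\wedge dz_{2j}$ descends to it. Its fundamental group $\pi$ is an extension
$$
1\to N_0\to\pi\to\Z^{4n-4}\to1,\qquad N_0=\Z[i]^2,
$$
and contains an element $t$ which acts on $N_0$ by $A$.

Suppose that $(X,\omega)$ is homotopy equivalent to $X_n$ and has a meromorphic integrable system. Let $N\subset\pi$ be the subgroup of proposition \ref{prp:pi1}. By \eqref{eq:nilp}, there are $m,j\geqslant1$ such that the $j$-fold commutators of $t^m$ with the elements of $mN_0$ lie in $N$. That is, $(A^m-1)^jmN_0\subset N$. So $N\cap N_0$ has finite index in $N_0$. By proposition \ref{prp:pi1}(2), the class $[\omega]$ vanishes on this subgroup, hence on $N_0$.

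The image of $t$ is central in $\Z^{4n-4}$ and does not have the eigenvalue $1$ on $H^1(N_0,\C)$. Hence $H^*(\Z^{4n-4},H^1(N_0,\C))=0$. The Hochschild--Serre spectral sequence now shows that $[\omega]$, and so also $[\bar\omega]$, comes from $H^2(\Z^{4n-4},\C)$. Then $[\omega]^n[\bar\omega]^n$ comes from $H^{4n}(\Z^{4n-4},\C)=0$. This contradicts $\int_X\omega^n\wedge\bar\omega^n\neq0$, and proves part (1).

\subsection{Poisson manifolds}
Consider the affine transformations
$$
(x,y,z,w)\mapsto(x+p,\;y+q,\;z+c+py-qx,\;w),\qquad p,q,c\in\Z[i],
$$
of $\C^4$. They form a Heisenberg group $H$. Let $\Gamma$ be generated by $H$, by the translation $w\mapsto w+i$ and by $t:(x,y,z,w)\mapsto(A(x,y),z,w+1)$. Then $\Gamma=H\rtimes\Z^2$ acts freely, properly and cocompactly, with linear parts in $GL_4(\Z[i])$. So the $\Z[i]$-span of $dx,dy,dz,dw$ defines a lattice of closed one-forms in $T^*(\C^4/\Gamma)$. The canonical symplectic form descends to the quotient $X_*$ by this lattice. The manifold $X_*$ is compact of dimension $8$, and $\pi_1(X_*)=\Z^8\rtimes\Gamma$ is polycyclic.

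Suppose that a regular Poisson manifold with this fundamental group has a meromorphic integrable system. By \eqref{eq:nilp}, the image $N'$ of $N$ in $\Gamma$ is an abelian normal subgroup with virtually nilpotent quotient. Taking commutators with a power of $t$ as above, we see that the pairs $(p,q)$ of the elements of $N'\cap H$ form a subgroup of finite index in $\Z[i]^2$. But two elements of $H$ commute only if $pq'=qp'$. This contradiction proves part (2).

\section{A projective manifold which is not integrable}\label{sec:proj}

\subsection{The manifold}
Let $\zeta_m$ denote a primitive $m$-th root of unity. Let $\sigma_1$ be the automorphism of $\Q(\zeta_{65})$ which inverts $\zeta_5$ and fixes $\zeta_{13}$, and let $\sigma_2$ be the one which fixes $\zeta_5$ and inverts $\zeta_{13}$. Their fixed field $K$ is totally real, of degree $12$. Put
$$
m_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad m_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
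$$
Let $G$ be the finite group of $\Q$-linear transformations of $V_0=\Q(\zeta_{65})^2$ generated by the scalars $\zeta_5,\zeta_{13}$ and by $m_1\sigma_1$, $m_2\sigma_2$. It preserves the lattice $\Z[\zeta_{65}]^2$.

An endomorphism which commutes with $G$ is a matrix over $\Q(\zeta_{65})$. Expanding it in the basis $1,m_1,m_2,m_1m_2$, one finds that $D=\operatorname{End}_G(V_0)$ is the quaternion algebra over $K$ generated by
$$
e_1=(\zeta_5-\zeta_5^{-1})m_2,\qquad e_2=(\zeta_{13}-\zeta_{13}^{-1})m_1 .
$$
These anticommute and their squares are totally negative elements of $K$. So $D$ is a division algebra and $V_0$ is irreducible over $\Q$. Moreover
$$
D_\R=\bigoplus_\nu\HH,\qquad V_{0,\R}=\bigoplus_\nu V_\nu,
$$
where $\nu$ runs over the real places of $K$ and the $V_\nu$ are pairwise non-isomorphic irreducible real representations of $G$.

Fix a $G$-invariant rational inner product $\langle\cdot,\cdot\rangle$ on $V_0$. Its adjunction is the conjugation of $D$, because conjugation is the only positive involution of $\HH$. The map $x\mapsto\langle x\,\cdot,\cdot\rangle$ therefore identifies the space $D^0$ of pure quaternions with the space of $G$-invariant alternating forms on $V_0$.

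Every finite group acts freely by affine transformations on some real torus \cite{AK}. Choose such tori for $G/\langle\zeta_5\rangle$ and $G/\langle\zeta_{13}\rangle$. Then $G$ acts freely on their product $T'$. The representation $W'=H_1(T',\Q)$ does not contain $V_0$, since neither $\zeta_5$ nor $\zeta_{13}$ acts trivially on $V_0$. Let $G$ act on
$$
T=\big(V_{0,\R}/\Z[\zeta_{65}]^2\big)\times T'\times T'\times T'\times T',
$$
by the given action on the first copy of $T'$ and linearly on the other factors. We put
$$
X_0=T/G,\qquad L=H_1(T,\Z),\qquad V=L\otimes\Q=V_0\oplus W,\qquad W=W'^{\,4}.
$$

View $W$ as the tensor product of $W'$ with the rational quaternions, and extend $\langle\cdot,\cdot\rangle$ to $V$ by means of an invariant rational inner product on $W'$. Normalizing $e_1$ and $e_2$ at each real place, and using $i$ and $j$ on $W$, we get two anticommuting orthogonal complex structures $J_1,J_2$ on $V_\R$ which commute with $G$. So $X_0$ is a flat hyperk\"ahler manifold, and it is holomorphic symplectic for $J_1$. The rational form which equals $\langle e_1\cdot,\cdot\rangle$ on $V_0$ and $\langle i\,\cdot,\cdot\rangle$ on $W$ polarizes $(T,J_1)$. Hence $X_0$ is projective.

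\subsection{Reduction to complex tori}
The following proposition disposes of the non-K\"ahler complex structures.

\begin{prop}\label{prp:torus}
A compact holomorphic symplectic manifold $(X,\omega)$ which is homotopy equivalent to a torus, and which has a meromorphic integrable system, is a complex torus.
\end{prop}

\begin{proof}
Let $\dim X=2n$. Deck transformations act trivially on the abelian group $\pi_1(X)$, so it is enough to treat a finite covering of $X$. By proposition \ref{prp:pi1} we may assume that $a:\tilde X\to Y$ has general fibers which are isotropic of dimension $d$, and that $\pi_1(Y)=\pi_1(X)/N$ is torsion-free. Recall that $N$ has rank at most $2d$.

\step1 The fibers are orbits.

Let $B$ be the Albanese variety of $Y$. Then $\dim B\geqslant2n-d=\dim Y$. The map $\tilde X\to B$ descends to a holomorphic map $b:X\to B$. It is injective on cohomology, hence surjective. So $Y\to B$ is generically finite and surjective, and $N\simeq\Z^{2d}$.

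For $\xi$ in the space $\mathcal U$ of holomorphic one-forms on $B$, define a vector field $v_\xi$ on $X$ by $\imath_{v_\xi}\omega=b^*\xi$. The functions $\omega(v_\xi,v_{\xi'})$ are constant, so the $v_\xi$ commute. Let $\mathcal U_0$ be the kernel of this skew form on $\mathcal U$. For $y$ in a dense Zariski open set $Y^\circ$, the map $Y\to B$ is \'etale at $y$ and $Z_y=\mu(a^{-1}y)$ is a component of a regular fiber of $b$. As $Z_y$ is isotropic, the $v_\xi$ with $\xi\in\mathcal U_0$ trivialize its tangent bundle. So $Z_y$ is a torus, the quotient of $\mathcal U_0$ by a lattice of periods $p_\gamma(y)$, indexed by $\gamma\in\pi_1(Z_y)=N$. We view $p_\gamma$ as a holomorphic one-form on $Y^\circ$.

\step2 The periods are constant.

By proposition \ref{prp:pi1}(2), $\omega=d\lambda$ for a smooth form $\lambda$ on the covering of $X$ with fundamental group $N$. The action integral $I_\gamma(y)=\int_\gamma\lambda$, taken over a loop in $Z_y$, is defined on the preimage of $Y^\circ$ in the universal covering of $Y$. Stokes' formula, applied to a cylinder of periodic orbits, gives $dI_\gamma=\pm p_\gamma$. In particular $I_\gamma$ is holomorphic.

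Choose a closed form $\beta$ on $X$ whose restriction to $Z_y$ is Poincar\'e dual to $\gamma$. Then $I_\gamma(y)=\int_{Z_y}\lambda\wedge\beta$. The volumes of the general fibers of $a$ are bounded, by the flattening theorem \cite{Hi} and the continuity of volume in flat families. So $I_\gamma$ is locally bounded on the universal covering of $Y$, and extends holomorphically. Hence $p_\gamma$ is a holomorphic one-form on $Y$. It therefore belongs to $\mathcal U$, which means that $p_\gamma(y)$ does not depend on $y$.

\step3 Conclusion.

The $v_\xi$ with $\xi\in\mathcal U_0$ now integrate to a holomorphic action of a complex torus $T_0$ on $X$, with $\pi_1(T_0)=N$. Closed $T_0$-invariant one-forms are constant on the generators of the action. So if $g\in T_0$ fixes a point, the loop which a path from $0$ to $g$ traces through this point has as its class the lift of $g$ to $N\otimes\R$ defined by the path. This class lies in $\pi_1(X)\cap(N\otimes\R)=N$. Thus the action is free. The manifold $X/T_0$ is generically finite over $B$, so it is Moishezon and has a Hodge decomposition.

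Any holomorphic one-form on $T_0$ is the restriction to the orbits of a closed invariant complex one-form $\alpha$ on $X$. Its part $\alpha^{0,1}$ descends to a $\db$-closed form on $X/T_0$. Write it as $\bar\eta+\db u$, with $\eta$ closed and holomorphic. Then $\alpha-\bar\eta-du$ is a closed holomorphic one-form with the same restriction to the orbits as $\alpha$. Together with $b^*\mathcal U$, we obtain $2n$ closed holomorphic one-forms which are independent at a general point. They are independent everywhere, because the canonical bundle is trivial. So $X$ is a complex torus.
\end{proof}

\subsection{Proof of theorem \ref{thm:proj}}
Suppose that $(X,\omega)$ is homotopy equivalent to $X_0$ and has a meromorphic Liouville system $\F$. By proposition \ref{prp:torus}, the covering $X'$ of $X$ with fundamental group $L$ is a complex torus $V_\R/L$. The group $G$ acts on it by affine maps, whose linear parts form the representation $V$. The complex structure $J$ and the constant form $\omega$ are $G$-invariant. They therefore respect the decomposition of $V_\R$ into the $V_\nu$ and $W_\R$, and $\omega$ is non-degenerate on each summand. The general invariant varieties of $\F$ in $X'$ are Lagrangian, and $G$ permutes them. Let $\Lambda$ be a very general one.

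\step1 The tangent spaces of $\Lambda$ split.

Let $\TT\subset H^2(X',\Q)$ be the smallest rational Hodge substructure whose complexification contains $\omega$. It consists of $G$-invariant classes. A resolution of $\Lambda$ is K\"ahler, so the kernel of restriction to it is a Hodge substructure, which contains $\TT$. Hence every $\eta\in\TT^{2,0}$ vanishes on $\Lambda$.

Let $\TT_0\subset D^0$ be the restriction of $\TT$ to $V_0$. The restriction of $J$ to $V_{0,\R}$ is an element of $D^0_\R$, still denoted by $J$, with $J^2=-1$. It acts infinitesimally on invariant two-forms by $x\mapsto[x,J]$. So $\TT_{0,\R}$ is stable under $\ad J$, whose rank there is $2\dim\TT_0^{2,0}>0$. By lemma \ref{lem:rank} this rank is at least $4$. We can therefore choose $\eta\in\TT^{2,0}$ whose restriction to $V_{0,\R}$ is not a multiple of $\omega$.

Define a complex linear endomorphism $R$ of $V_\R$ by $\eta=\omega(R\,\cdot,\cdot)$. It commutes with $G$. On each $V_\nu$ the invariant $(2,0)$-forms form a line, so $R$ acts there by a scalar $c_\nu$, and the $c_\nu$ are not all equal. Let $E_1$ be the generalized eigenspace of $R$ for one of the $c_\nu$, and let $E_2$ be the sum of all its other generalized eigenspaces. We denote the projections by $\pr_1$ and $\pr_2$. Then
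\begin{equation}\label{eq:proper}
0\neq E_1\cap V_{0,\R}\neq V_{0,\R}.
\end{equation}
A tangent space $\ell$ of $\Lambda$ is Lagrangian for $\omega$ and isotropic for $\eta$. So $R\ell\subset\ell$, and $\ell=(\ell\cap E_1)\oplus(\ell\cap E_2)$.

\step2 The variety $\Lambda$ lifts to a product.

Let $\hat\Lambda\subset V_\R$ be an irreducible component of the preimage of $\Lambda$. On its smooth part, the ranks of $\pr_1$ and $\pr_2$ add up to $\dim\Lambda$, so they are locally constant and $\hat\Lambda$ is locally a product. The condition $\pr_1x+\pr_2y\in\hat\Lambda$ is analytic in $(x,y)$, and holds on a non-empty open subset of the irreducible variety $\hat\Lambda\times\hat\Lambda$. It thus holds everywhere, and $\hat\Lambda=\pr_1\hat\Lambda\times\pr_2\hat\Lambda$. In particular the closed group
$$
\Sigma=\{v\in V_\R\mid\hat\Lambda+v=\hat\Lambda\}
$$
is stable under $\pr_1$.

\step3 Two rational $G$-invariant subspaces.

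Let $S$ be the identity component of $\Sigma$. It is the Lie algebra of the stabilizer of $\Lambda$ in $X'$. This stabilizer is a compact Lie group, and it contains the image of $\Sigma$. So $S$ is a rational subspace, and
\begin{equation}\label{eq:sigma}
\Sigma\subset S+V .
\end{equation}
Every $v$ with $d\F(v)\equiv0$ belongs to $S$. Conversely, $d\F(v)$ vanishes along $\Lambda$ for $v\in S$. As there are only countably many rational vectors and $\Lambda$ is very general, this forces $d\F(v)\equiv0$ for the rational $v\in S$, hence for all $v\in S$. So $S=\{v\mid d\F(v)\equiv0\}$, which is $G$-invariant. Since $S$ is isotropic, it does not contain $V_{0,\R}$. The representation $V_0$ is irreducible over $\Q$ and does not occur in $W$, so $S\subset W_\R$.

Let $L_\Lambda=L\cap\Sigma$, and let $U$ be its real span. The group $L_\Lambda$ is the image in $L$ of the fundamental group of a resolution of $\Lambda$, and it acts cocompactly on $\hat\Lambda$. This image is the same for all general invariant varieties, as they form one connected family. So the rational subspace $U$ is $G$-invariant, and either $U\supset V_{0,\R}$ or $U\subset W_\R$. In the second case, the holomorphic projection $\hat\Lambda\to V_{0,\R}$ would be $L_\Lambda$-invariant, hence constant. Then $\Lambda$ would be tangent to the proper symplectic subspace $W_\R$, which is impossible for a Lagrangian. So $U\supset V_{0,\R}$.

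\step4 The contradiction.

By Step 2 and \eqref{eq:sigma}, $\pr_1(L_\Lambda)\subset S+V$. So the $G$-invariant subspace $\pr_1(U)+S$ is rational. By Step 3, its component in $V_{0,\R}$ is $E_1\cap V_{0,\R}$, which is therefore rational too. In view of \eqref{eq:proper}, this contradicts the irreducibility of $V_0$ over $\Q$. \qed

\section{Appendix: two lemmas on quaternions}

We keep the notation $K$, $D$, $D^0$, $e_1$, $e_2$ of Section \ref{sec:proj}.

\begin{lemma}\label{lem:noquad}
No element of $D$ has a negative rational square.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be a place of $K$ above $5$. Since $5^2\equiv-1\pmod{13}$, the completion $K_{\mathfrak p}$ is the unramified quadratic extension of $\Q_5(\sqrt5)$, with residue field $\mathbf F_{25}$. So $5$ and all units of $\Z_5$ are squares in $K_{\mathfrak p}$, and hence so is every rational number.

The element $e_1^2=(\zeta_5-\zeta_5^{-1})^2$ is a uniformizer of $K_{\mathfrak p}$. The element $e_2^2=(\zeta_{13}-\zeta_{13}^{-1})^2$ is a unit. It is not a square, for otherwise $K_{\mathfrak p}$ would contain $\zeta_{13}$, whereas $13$ does not divide $24$. So $D_{\mathfrak p}=D\otimes_KK_{\mathfrak p}$ is a division algebra.

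If $z\in D$ and $z^2$ is a negative rational number, then $z\notin K$, and $z^2=c^2$ for some $c\in K_{\mathfrak p}$. Then $z-c$ and $z+c$ are non-zero elements of $D_{\mathfrak p}$ whose product is zero, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $J\in D^0_\R$ satisfy $J^2=-1$, and let $\TT_0\subset D^0$ be a $\Q$-subspace such that $\TT_{0,\R}$ is stable under $\ad J$. Then the rank of $\ad J$ on $\TT_{0,\R}$, which is even, is not equal to $2$.
\end{lemma}

\begin{proof}
Let $\mathfrak h=\{y\in D^0\mid[y,\TT_0]\subset\TT_0\}$. It is a Lie algebra over $\Q$, and $J\in\mathfrak h_\R$. For each real place $\nu$, let $q_\nu$ be the reduced norm at $\nu$. The $q_\nu$ are $\mathfrak h_\R$-invariant quadratic forms, and $q=\sum q_\nu$ is positive definite and rational. In particular $\ad J$ is skew, so its rank is even.

Put $\TT_1=[\mathfrak h,\TT_0]$. Then $\TT_{1,\R}$ is the sum of the non-trivial irreducible $\mathfrak h_\R$-submodules of $\TT_{0,\R}$. Each of these has dimension at least $2$ and embeds in one of the summands $\R^3$ of $D^0_\R$, in which the kernel of $\ad J$ is a line. So $\ad J$ has rank at least $2$ on each of them.

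Suppose that the total rank is $2$. Then $\TT_{1,\R}$ is irreducible, so that each $q_\nu$ is a constant multiple of $q$ on it. Choose non-zero $x,y\in\TT_1$ which are orthogonal for $q$. They are orthogonal for every $q_\nu$, so $z=x^{-1}y$ is a pure quaternion. Its reduced norm at each place is $q_\nu(y)/q_\nu(x)=q(y)/q(x)$. Hence $z^2=-q(y)/q(x)$ is a negative rational number, contrary to lemma \ref{lem:noquad}.
\end{proof}

\end{document}
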